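# Delay margins for average consensus in networks with non-uniform time-varying delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study average consensus in undirected networks of integrators whose links carry different time-varying delays, bounded by $\bar\tau$ and otherwise arbitrary. Let $\Delta$ be the Laplacian. For every fixed connected network, consensus is shown to be exponentially stable when $\bar\tau\|\Delta\|\le 1.38$, which is at least 92% of the true margin. The constant $3/2$, which is exact for a uniform delay, is shown to fail for non-uniform delays, already with three agents. For switching networks the condition $\bar\tau\sup_t\|\Delta(t)\|\le1$ is proved to be exact.

## 1. Introduction

Agents that average their states over a network act on outdated measurements. Large delays make the agents overshoot and destroy agreement, so one wants to know the largest delay that a given network tolerates.

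For a constant delay common to all links, Olfati-Saber and Murray [2] found the exact condition $\bar\tau\|\Delta\|<\pi/2$. Bliman and Ferrari-Trecate [1] proved that it remains exact for constant, non-uniform delays. From the scalar theorem of Myshkis and Yorke [3,4] they also deduced the exact condition $\bar\tau\|\Delta\|<3/2$ for a uniform time-varying delay. For delays that are both non-uniform and time-varying, they obtained the sufficient condition

$$\bar\tau<\Big(\|\Delta^{-1}\|\sum_{i,i'}\|\Delta_i\Delta_{i'}\|\Big)^{-1},\tag{1}$$

where $\Delta_i$ is the Laplacian of the links carrying the $i$-th delay. The right side of (1) never exceeds $1/\|\Delta\|$, and on a loop of $N$ agents it is of order $N^{-3}$.

Later work on this case includes linear matrix inequalities to be solved for each network [5,6], explicit conditions for nonlinear couplings and switching graphs [7], and conditions for asynchronous sampling [8]. Protocols in which an agent uses its own state without delay behave differently [9] and are not considered here. We know of no earlier bound $c/\|\Delta\|$ with $c>1$ that holds for all networks and all non-uniform time-varying delays.

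The results of [1] suggest that non-uniformity should cost nothing, so that $3/2$ would be exact in the remaining case too. We obtain three results.

1. The bound $1.38/\|\Delta\|$ is sufficient for every fixed connected network (Theorem 1).
2. The bound $3/(2\|\Delta\|)$ is not sufficient. It fails for all uniformly weighted complete graphs with $N\ge3$ and odd loops, among others (Theorem 2).
3. When the weights also vary in time, the exact constant is $1$, whether or not the delays are uniform or constant (Theorem 3).

The best constant for fixed networks therefore lies in $[1.38,\,3/2)$. We do not determine its value.

Sections 2 and 3 introduce the notation and the model. Sections 4 and 5 treat fixed and switching networks, and Section 6 gives examples.

## 2. Tools for functions on graphs

Let $G$ be a connected undirected graph on $N\ge2$ nodes, with positive symmetric weights $\omega(x,y)$ on its edges. We write $x\sim y$ for distinct neighbors. The components of a vector state evolve independently, so we consider scalar functions on the nodes, with the Euclidean product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The Laplacian is

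$$\Delta f(x)=\sum_{y\sim x}\omega(x,y)\big(f(y)-f(x)\big).$$

As in [1], $H^1$ is the space of functions with zero average. The edges are partitioned into classes $i\in\mathcal I$, with Laplacians $\Delta_i$. It is convenient to set

$$L=-\Delta,\qquad L_i=-\Delta_i,\qquad L=\sum_{i\in\mathcal I}L_i .$$

Each $L_i$ is symmetric and positive semidefinite, vanishes on constants, and takes values in $H^1$. The operator $L$ is positive definite on $H^1$, and its largest eigenvalue is $\|\Delta\|$. From now on all operators act on $H^1$.

## 3. Delayed multi-agent models

The collective dynamics is

$$\dot v(t)=\sum_{i\in\mathcal I}\Delta_i\,v\big(t-\tau_i(t)\big),\qquad 0\le\tau_i(t)\le\bar\tau,\tag{2}$$

with piecewise continuous delays and a continuous initial function on $[-\bar\tau,0]$. The average of $v(t)$ is constant for $t\ge0$, and constants do not contribute to the right side. We may therefore restrict (2) to $H^1$.

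**Definition 1.** Average consensus is *exponentially stable* if there are $C,\varepsilon>0$ such that every solution in $H^1$ satisfies
$$\|v(t)\|\le Ce^{-\varepsilon t}\max_{[-\bar\tau,0]}\|v\|,\qquad t\ge0 .$$
The *delay margin* $\tau^*(G)$ is the supremum of the $\bar\tau$ for which this holds for every partition of the edges and every choice of the delays.

The uniform case [1] gives $\tau^*(G)\le 3/(2\|\Delta\|)$. A change of time scale leaves $\bar\tau\|\Delta\|$ unchanged, so either factor may be normalized to one.

## 4. The case of non-uniform time-varying delays

### 4.1 A bound valid for all networks

**Theorem 1 (Sufficient bound).** *Average consensus is exponentially stable for (2) if*

$$\bar\tau\le\frac{1.38}{\|\Delta\|}.$$

*The constants $C,\varepsilon$ do not depend on the delays.*

We compare each delayed state with the mean of the states at the two ends of the delay window, and apply a small-gain argument. This two-term approximation is a known device for systems with a time-varying delay [10,11]. The point here is that the errors on all the links can be collected into a single contraction, with no loss due to their number. We begin with a scalar estimate.

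**Lemma 1.** *Let $0<\mu\le1.38$ and*

$$g_\mu(s)=\frac{\mu s}{s+\frac\mu2(1+e^{-s})}.$$

*For all small $\varepsilon>0$, the denominator has no zero in $\operatorname{Re}s\ge-\varepsilon$, and*
$$e^\varepsilon\sup_{\operatorname{Re}s=-\varepsilon}|g_\mu(s)|<2 .$$

*Proof.* If $\operatorname{Re}s\ge0$ and $s\ne0$, then $|s+\mu/2|>\mu/2\ge|\mu e^{-s}/2|$. The denominator does not vanish at $s=0$ either. Moreover, $g_\mu(s)\to\mu<2$ as $|s|\to\infty$ in $\operatorname{Re}s\ge-1$. By continuity and symmetry, and since $g_\mu(0)=0$, it suffices to show that $|g_\mu(j\theta)|<2$ for $\theta>0$.

We have

$$\frac2{g_\mu(j\theta)}=\frac2\mu-\frac{\sin\theta}\theta-j\,\frac{1+\cos\theta}\theta ,\qquad \frac2\mu\ge a:=1.449 .$$

For $\theta\ge\pi$ the real part is at least $a-1/\pi>1$. For $0<\theta\le\pi$ the squared modulus is at least $1+\Phi(\theta)/\theta^2$, where

$$\Phi(\theta)=(a^2-1)\theta^2-2a\theta\sin\theta+2+2\cos\theta .$$

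Differentiation gives

$$\begin{aligned}\Phi'(\theta)&=2(a^2-1)\theta-2(a+1)\sin\theta-2a\theta\cos\theta,\\ \Phi''(\theta)&=2(a^2-1)-(4a+2)\cos\theta+2a\theta\sin\theta .\end{aligned}$$

On $[\pi/2,\pi]$ we have $\Phi''>2$. From $\sin(7/4)=0.98398\ldots$ and $\cos(7/4)=-0.17824\ldots$ we get $\Phi(7/4)>0.02$ and $|\Phi'(7/4)|<0.07$. Hence $\Phi\ge0.02-0.07^2/4>0$ on this interval.

On $(0,\pi/2]$, the inequality $\sin\theta\ge2\theta/\pi$ gives $\Phi'(\theta)\le(2.2-3.1)\theta<0$. So $\Phi\ge\Phi(\pi/2)>0$ there as well. ∎

*Proof of Theorem 1.* Normalize $\bar\tau=1$, so that the eigenvalues of $L$ lie in $(0,1.38]$. Take an initial function of norm at most one. Below, $C$ denotes constants that do not depend on this function or on the delays.

Let $\sigma_i(t,r)=1$ for $r<\tau_i(t)$, and $\sigma_i(t,r)=-1$ otherwise. For $t\ge1$,

$$v(t-\tau_i(t))=\frac{v(t)+v(t-1)}2-\frac12\int_0^1\sigma_i(t,r)\,\dot v(t-r)\,dr .$$

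Since $L_i\ge0$, we have $-L\le\sum_i\sigma_iL_i\le L$. The symmetric operator

$$\Theta(t,r)=L^{-1/2}\Big(\sum_i\sigma_i(t,r)L_i\Big)L^{-1/2}$$

therefore has norm at most one. In the variable $y=L^{1/2}v$, equation (2) becomes

$$\dot y(t)+\tfrac12L\big(y(t)+y(t-1)\big)=Lu(t),\qquad u(t)=\frac12\int_0^1\Theta(t,r)\,\dot y(t-r)\,dr .\tag{3}$$

Choose a smooth function $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put $z=\chi y$, and redefine $u(t)=0$ for $t<2$. Then

$$\dot z(t)+\tfrac12L\big(z(t)+z(t-1)\big)=L\big(u(t)+\rho(t)\big),\tag{4}$$

where $\rho$ is supported in $[0,2]$ and is bounded by $C$, by Gronwall's inequality.

In an orthonormal eigenbasis of $L$, the transfer function from $u+\rho$ to $\dot z$ is diagonal, with entries $g_\mu$. Choose $\varepsilon$ so that Lemma 1 holds for every eigenvalue $\mu$. Let $\gamma$ be the largest of the corresponding suprema, so that $\gamma e^\varepsilon<2$. Write
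$$\|f\|_T^2=\int_0^Te^{2\varepsilon t}\|f(t)\|^2dt .$$

Causality and Plancherel's theorem, applied to (4), give the first inequality below. Minkowski's inequality, applied to the definition of $u$, gives the second:

$$\|\dot z\|_T\le\gamma\|u\|_T+C,\qquad \|u\|_T\le\tfrac12e^\varepsilon\|\dot z\|_T .$$

Thus $\|\dot z\|_T$ and $\|u\|_T$ are bounded by $C$, uniformly in $T$. So is $\|z\|_T$, because $g_\mu(s)/s$ is also bounded on $\operatorname{Re}s\ge-\varepsilon$. The function $e^{\varepsilon t}z(t)$ and its derivative are then square integrable on $(0,\infty)$, with norms at most $C$. Hence $\|z(t)\|\le Ce^{-\varepsilon t}$, and the same bound holds for $v$. ∎

**Remark 1.** The proof uses only that the $L_i$ are symmetric and positive semidefinite, with a constant positive definite sum. It applies unchanged when the individual $L_i$ depend on time. In that larger class the constant cannot be raised to $1.43$.

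To see this, take $v(t)=(\cos\nu t,\sin\nu t)$ and $\tau_k=\theta_k/\nu$ for $k=1,2$. The vectors $p_k=\dot v(t)+v(t-\tau_k)$ are orthogonal when

$$\nu^2-\nu(\sin\theta_1+\sin\theta_2)+\cos(\theta_2-\theta_1)=0 .$$

If $L_1(t)$ is the orthogonal projection onto $p_2$ and $L_2(t)=I-L_1(t)$, then $v$ is a non-decaying solution. The values $\theta_1=1.1$ and $\theta_2=1.75$ give the root $\nu\approx1.2257$, so that $\tau_1<\tau_2<1.43$.

### 4.2 The constant 3/2 is not valid

**Theorem 2 (Failure of the uniform bound).** *Suppose that $L\psi=\|\Delta\|\psi$ and that there are nodes $x_1\sim x_2\sim x_3$ with*

$$\psi(x_1)>\psi(x_2)>\psi(x_3).\tag{5}$$

*Then*
$$\tau^*(G)<\frac{3}{2\|\Delta\|}.$$
*More precisely, there are three periodic, piecewise affine delays, with a common bound below $3/(2\|\Delta\|)$, for which (2) has an unbounded solution.*

The construction perturbs the classical extremal delay of Myshkis [3]. At a peak of the oscillation, one link starts to act slightly before the others. By (5), this briefly increases the disagreement on an adjacent link, which then samples the larger value.

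We use the following perturbation result [12, Ch. II, §2.3]. Let $M(\delta)$ be a matrix polynomial, and let $1$ be a semisimple eigenvalue of $M(0)$ with spectral projection $P$. For each eigenvalue $\nu$ of $PM'(0)P$ on the range of $P$, the matrix $M(\delta)$ has an eigenvalue $1+\nu\delta+o(\delta)$.

*Proof.* Normalize $\|L\|=1$. Let $A$ and $B$ be the positive semidefinite Laplacians of the single edges $\{x_1,x_2\}$ and $\{x_2,x_3\}$. All other edges form the third class. Fix $h\in[1.4,1.5]$ and $\delta\in(0,0.1]$.

*Step 1: the delays.* We say that a link *reads* $v(t')$ at time $t$ if its delay is $t-t'$. An $A$-cycle has length $h+1+\delta$ and is defined as follows, with time counted from its start.

| Time interval | Edge $A$ reads | All other edges read |
|---|---|---|
| $[0,\,h-\delta)$ | $v(0)$ | $v(-\delta)$ |
| $[h-\delta,\,h)$ | $v(0)$ | $v(0)$ |
| $[h,\,h+1)$ | $v(t-h)$ | $v(t-h)$ |
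| $[h+1,\,h+1+\delta)$ | $v(h+1)$ | $v(1+\delta)$ |

All these delays lie in $[0,h]$. A $B$-cycle is defined in the same way, with $B$ in place of $A$. We alternate $A$-cycles and $B$-cycles.

*Step 2: the map over one cycle.* Write $v(-\delta)=c$ and $v(0)=c+\delta d$. Any pair $(c,d)\in H^1\times H^1$ arises from a continuous initial function. During an $A$-cycle,

$$v(t)=c+\delta d-tw\quad(0\le t\le h-\delta),\qquad w=Lc+\delta Ad .$$

The second and third intervals give

$$v(h)=c+\delta d-hw-\delta^2(L-A)d,\qquad v(h+1)=v(h)-L\big(c+\delta d-\tfrac12w\big).$$

On the last interval the velocity is constant. The next cycle therefore starts from $c'=v(h+1)$ and from this velocity $d'$:

$$\begin{aligned}c'&=p_h(L)c+\delta\big[I-L-(hI-\tfrac12L)A\big]d-\delta^2(L-A)d,\\ d'&=-Ac'-(L-A)\big(c+\delta d-(1+\delta)w\big),\end{aligned}\tag{6}$$

where $p_h(\mu)=1-(1+h)\mu+\mu^2/2$.

Let $M(\delta,h)$ be the linear map of $(c,d)$ over an $A$-cycle followed by a $B$-cycle. By (6) it is polynomial in $(\delta,h)$, and it extends to $\delta=0$.

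*Step 3: the unperturbed map.* Take $h=3/2$. Let $E=\ker(L-I)$, and let $\Pi$ be the orthogonal projection onto $E$. The polynomial $p=p_{3/2}$ decreases strictly from $1$ to $-1$ on $[0,1]$.

The matrix $M(0,3/2)$ is block triangular, with diagonal blocks $p(L)^2$ and $0$. Hence $1$ is a semisimple eigenvalue. For $c\in E$ and $\delta=0$, formula (6) maps $(c,d)$ to $(-c,Ac)$, and the $B$-cycle maps this to $(c,-Bc)$. The spectral projection is therefore

$$P(c,d)=(\Pi c,\,-B\Pi c).$$

*Step 4: the first-order term.* Since $\Pi L=\Pi$ and $h=3/2$, formula (6) gives

$$\Pi c'=-\Pi c-\delta\,\Pi Ad+O(\delta^2).$$

Start from $(c,-Bc)$ with $c\in E$. After the $A$-cycle,

$$\Pi c'=-c+\delta\,\Pi ABc+O(\delta^2),\qquad d'=Ac+O(\delta).$$

After the $B$-cycle, the new first component $c''$ satisfies

$$\Pi c''=c-\delta\,\Pi(AB+BA)c+O(\delta^2).$$

So $P\,\partial_\delta M(0,3/2)\,P$ is represented on $E$ by the symmetric operator $K=-\Pi(AB+BA)$. The supports of $A\psi$ and $B\psi$ meet only at $x_2$. By (5),

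$$(\psi,K\psi)=2\,\omega(x_1,x_2)\,\omega(x_2,x_3)\big(\psi(x_1)-\psi(x_2)\big)\big(\psi(x_2)-\psi(x_3)\big)>0 .$$

Thus $K$ has a positive eigenvalue, and $M(\delta,3/2)$ has spectral radius greater than one for small $\delta>0$. Fix such a $\delta$. By continuity the same is true of $M(\delta,h)$ for some $h<3/2$. Some real pair $(c,d)$ then has an unbounded orbit, which gives an unbounded solution of (2). ∎

**Corollary 1.** *The conclusion of Theorem 2 holds in each of the following cases.*

*(a) The eigenvalue $\|\Delta\|$ of $L$ is multiple.*

*(b) The graph is not bipartite, and some eigenfunction for $\|\Delta\|$ takes different values at the two ends of every edge.*

*Proof.* Let $\psi\ne0$ be an eigenfunction for $\|\Delta\|$ that satisfies (5) nowhere. At each node $x$, the differences $\psi(x)-\psi(y)$, $y\sim x$, are then all nonnegative or all nonpositive. Their weighted sum is $\|\Delta\|\psi(x)$.

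A zero of $\psi$ would thus spread to all its neighbors, and hence to the whole graph. In case (a) we can choose $\psi$ to vanish at a node, which is a contradiction.

In case (b), $\psi(x)>\psi(y)$ on an edge forces $\psi(x)>0>\psi(y)$. The sign of $\psi$ is then a two-coloring of $G$, again a contradiction. ∎

**Remark 2.** The failure is due to non-commutativity. If the $L_i$ commute, (2) splits into scalar equations
$$\dot\alpha(t)=-\sum_ia_i\,\alpha(t-\tau_i(t)),\qquad a_i\ge0,\quad 0<\sum_ia_i\le\|\Delta\| .$$
The scalar $3/2$ theorem [3,4,13] states that such an equation is asymptotically stable when $\bar\tau\sum_ia_i<3/2$.

## 5. The case of switching networks

Now let the weights be nonnegative, piecewise continuous functions of time:

$$\dot v(t)=\sum_{i\in\mathcal I}\Delta_i(t)\,v\big(t-\tau_i(t)\big),\qquad \|\Delta(t)\|\le\lambda,\quad 0\le\tau_i(t)\le\bar\tau .\tag{7}$$

The graph need not be connected at any one time. We call the network *jointly connected* if there are $T,\eta>0$ such that $\int_t^{t+T}L(r)\,dr\ge\eta I$ on $H^1$ for all $t\ge0$.

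Explicit sufficient conditions for switching networks are given in [7], and destabilization of a delayed protocol by switching was observed in [14]. The Lyapunov–Krasovskii functional used below is standard. The contribution of the next theorem is the exact threshold, including the case of equality.

**Theorem 3 (Switching networks).** *Average consensus is exponentially stable for every jointly connected network (7), of any size and with any admissible delays, if and only if*

$$\lambda\bar\tau\le1 .$$

*If $\lambda\bar\tau>1$, there is a periodically switching network with the uniform constant delay $\bar\tau$ that has an unbounded solution.*

*Proof of sufficiency.* After increasing $\lambda$ and rescaling time, we may assume $\lambda=\bar\tau=1$. Fix $t\ge1$, and write $u_i=v(t-\tau_i(t))$ and $|f|_i^2=(f,L_i(t)f)$. Note that $\sum_i|f|_i^2\le\|f\|^2$.

By the Cauchy–Schwarz inequality,
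$$\|\dot v\|^2=-\sum_i(\dot v,L_iu_i)\le\|\dot v\|\Big(\sum_i|u_i|_i^2\Big)^{1/2}.$$
Consequently,

$$\begin{aligned}\frac d{dt}\|v\|^2&=-(v,Lv)-\sum_i|u_i|_i^2+\sum_i|v-u_i|_i^2\\&\le-(v,Lv)-\|\dot v\|^2+\sum_i|v-u_i|_i^2 .\end{aligned}\tag{8}$$

Let $m$ be the mean of $\dot v$ on $[t-1,t]$, and put $W(t)=\int_{t-1}^t\|\dot v-m\|^2$. With $\tau=\tau_i(t)$,

$$v-u_i=\tau m+\int_0^1(\mathbf 1_{r<\tau}-\tau)\big(\dot v(t-r)-m\big)\,dr .$$

Since $\int_0^1(\mathbf 1_{r<\tau}-\tau)^2dr=\tau(1-\tau)$, two more applications of Cauchy–Schwarz give

$$|v-u_i|_i^2\le\big(\tau^2+2\tau(1-\tau)\big)\Big(|m|_i^2+\frac12\int_{t-1}^t|\dot v-m|_i^2\Big).$$

The first factor is at most one. Summing over $i$ yields

$$\sum_i|v-u_i|_i^2\le\|m\|^2+\tfrac12W(t)=\int_{t-1}^t\|\dot v\|^2-\tfrac12W(t).$$

Define
$$V(t)=\|v(t)\|^2+\int_{t-1}^t(1-t+r)\|\dot v(r)\|^2dr .$$
Then (8) implies

$$\dot V\le-(v,Lv)-\tfrac12W .\tag{9}$$

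It remains to deduce exponential decay. Fix $S\ge\max(T,1)$ with $S^2\ge32T^3/\eta$. Set $J=[t,t+S]$ and $D=V(t)-V(t+S+1)$, and let $b$ be the mean of $\dot v$ on $J$. Below, $C$ depends only on $S,T,\eta$.

We have $W(s)=\frac12\iint_{[s-1,s]^2}\|\dot v(r)-\dot v(r')\|^2\,dr\,dr'$. Integrating (9) therefore gives

$$\iint_{r,r'\in J,\ |r-r'|\le1/2}\|\dot v(r)-\dot v(r')\|^2\,dr\,dr'\le8D .$$

Cover $J$ by a chain of subintervals of length $1/2$, with consecutive overlaps of length at least $1/4$. Comparing the means of $\dot v$ along the chain gives $\int_J\|\dot v-b\|^2\le CD$.

Let $s$ be either endpoint of $J$, and let $J'\subset J$ be the adjacent interval of length $T$. By joint connectivity,

$$\eta\|v(s)\|^2\le2\int_{J'}(v,Lv)+2T^2\int_{J'}\|\dot v\|^2\le CD+4T^3\|b\|^2 .\tag{10}$$

Since $Sb=v(t+S)-v(t)$, it follows that
$$S^2\|b\|^2\le CD+16T^3\|b\|^2/\eta .$$
The choice of $S$ gives $\|b\|^2\le CD$. Together with (10) and the bound on $\int_J\|\dot v-b\|^2$, this yields

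$$V(t+S+1)\le V(t+S)\le C\big(V(t)-V(t+S+1)\big).$$

So $V$ decays geometrically. ∎

*Proof of necessity.* Normalize $\bar\tau=1<\lambda$. Choose $w$ with $1<w<\min(\lambda,\pi/2)$, and then $\theta>0$ with $w\sin\theta>\theta$. Put $\delta=2\pi/(n\theta)$, with $n$ so large that $\delta\le1\le(n-1)\delta$.

*Step 1: the network.* Take a star with $n$ groups of $m$ leaves each. During slot $k$, that is, on $[k\delta,(k+1)\delta)$, only group $k\bmod n$ is linked to the center. Its edges have weight $w/m$ and delay $1$. This network is jointly connected, and $\|\Delta(t)\|=w(1+1/m)\le\lambda$ for large $m$.

*Step 2: a family of solutions.* Since $w<\pi/2$, the scalar equation $\dot\xi(t)=-w\xi(t-1)$ is exponentially stable [15]. The transfer function $F(s)=w/(s+we^{-s})$ thus has an exponentially decaying impulse response $\kappa$. For $s$ near $j\theta$, define

$$\gamma(t)=e^{s\delta\lfloor t/\delta\rfloor},\qquad \xi(t)=\int_0^\infty\kappa(r)\gamma(t-r)\,dr .$$

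Then $\dot\xi(t)=w\big(\gamma(t)-\xi(t-1)\big)$, and $\xi(k\delta)=e^{sk\delta}F_\delta(s)$, where

$$F_\delta(s)=\int_0^\infty\kappa(r)e^{-s\delta\lceil r/\delta\rceil}dr$$

is analytic near $j\theta$.

Give the center the value $\xi(t)$. Give each leaf of group $k\bmod n$ the value $e^{sk\delta}$ on the idle interval $[(k+1-n)\delta,k\delta]$. During slot $k$, give it the value
$$e^{sk\delta}-\frac{\xi(t)-\xi(k\delta)}m .$$

For $t$ in slot $k$, the time $t-1$ lies in this idle interval. Hence the delayed value of each active leaf is $\gamma(t)$, and (7) holds at every node. The leaf values are continuous at the end of each slot exactly when

$$e^{sn\delta}=1-\frac1m\,(e^{s\delta}-1)F_\delta(s).\tag{11}$$

*Step 3: an unstable root.* Let $q=(e^{j\theta\delta}-1)F_\delta(j\theta)$. As $n\to\infty$, dominated convergence gives $q/\delta\to j\theta F(j\theta)$, and

$$\operatorname{Re}\big(j\theta F(j\theta)\big)=\frac{w\theta(\theta-w\sin\theta)}{|j\theta+we^{-j\theta}|^2}<0 .$$

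Fix $n$ such that $\operatorname{Re}q<0$. Since $e^{j\theta n\delta}=1$, the implicit function theorem gives a root of (11) of the form

$$s=j\theta-\frac q{mn\delta}+O(m^{-2}).$$

Its real part is positive for large $m$. The corresponding solution is nonzero and satisfies $v(t+n\delta)=e^{sn\delta}v(t)$. Its average is constant, hence zero. Its real or imaginary part is an unbounded real solution in $H^1$. ∎

Table 1 collects the thresholds.

| | Uniform delays | Non-uniform delays |
|---|---|---|
| Fixed network, constant delays | $\pi/2$ [2] (E) | $\pi/2$ [1] (E) |
| Fixed network, time-varying delays | $3/2$ [1] (E) | $1.38$, Th. 1 (S); below $3/2$ in general, Th. 2 |
| Switching networks, constant or time-varying delays | $1$, Th. 3 (E) | $1$, Th. 3 (E) |

*Table 1. Thresholds for $\bar\tau\sup_t\|\Delta(t)\|$. E: exact, S: sufficient. In the last row, exactness refers to the class of all jointly connected networks.*

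## 6. Examples

We consider the two families treated in [1], with all weights equal to $\omega_0$.

### 6.1 Complete graph

Here $L=N\omega_0I$ on $H^1$. For $N\ge3$, Theorem 1 and Corollary 1(a) give

$$\frac{1.38}{N\omega_0}\le\tau^*(G)<\frac{1.5}{N\omega_0}.$$

The bound listed in [1] is $1/(\omega_0N(N-1))$.

With only two classes of edges, $L_2=N\omega_0I-L_1$ commutes with $L_1$, and Remark 2 applies. On a complete graph, three delays are therefore the fewest for which the constant $3/2$ can fail.

### 6.2 Loop-shaped graph

Here $\|\Delta\|=4\omega_0\sin^2(\lfloor N/2\rfloor\pi/N)\le4\omega_0$. Theorem 1 gives

$$\tau^*(G)\ge\frac{0.345}{\omega_0}\qquad\text{for every }N .$$

The bound listed in [1] is $2\sin^2(\pi/N)/(3\omega_0N)$, which tends to zero like $N^{-3}$. For odd $N$ the largest eigenvalue is double, so $\tau^*(G)<3/(2\|\Delta\|)$.

## 7. Conclusions

For every fixed connected network, the margin under non-uniform time-varying delays satisfies
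$$1.38\le\tau^*(G)\|\Delta\|\le3/2 .$$
The upper inequality is strict under condition (5). Thus non-uniformity, which is harmless for constant delays, does reduce the margin for time-varying ones, but never by more than 8%. For switching networks the exact threshold is $\bar\tau\sup_t\|\Delta(t)\|\le1$.

Two questions remain open. The first is the value of $\inf_G\tau^*(G)\|\Delta\|$. By Remark 1, a lower bound of $1.43$ or more would have to use more than the positivity of the $L_i$ and the constancy of their sum. The second is whether $3/2$ is exact for bipartite graphs.
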